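\documentclass[aps,prd,amsfonts,amsmath,amssymb,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{slashed}
\newcommand{\re}{{\rm Re}\,}
\begin{document}

\title{Soft Masses and Lorentz Violation in Supersymmetric Noncommutative Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the two-loop Lorentz-violating spin splitting of a charged fermion in softly-broken supersymmetric noncommutative U($N$) gauge theory. The result is exact in $\theta$, in the fermion and gaugino masses, and in the scalar masses and mixing. It obeys a positivity bound, and at small $\theta$ it behaves as $\theta\ln^2\theta$ times one combination of soft terms. All the logarithms cancel if the underlying supersymmetry is ${\cal N}=2$. We correct the published bound for noncommutative QED, which relied on a power-law fit, and estimate a much stronger bound for U(3) color.
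\end{abstract}
\maketitle

\section{Introduction}

Field theories whose coordinates satisfy
\begin{equation}
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}
\end{equation}
describe open strings in a background field~\cite{SW}. A constant $\theta^{\mu\nu}$ singles out a direction in space, so tests of rotational invariance constrain such theories severely~\cite{CHKLT,MPR}.

Loops strengthen these constraints. Anisimov, Banks, Dine and Graesser~\cite{ABDG} found that the operator $m\,\theta^{\mu\nu}\bar\psi\sigma_{\mu\nu}\psi$ appears at two loops in U($N$) theories. Its coefficient is independent of $N$ and grows quadratically with a low cutoff. Carlson, Carone and Lebed (CCL)~\cite{CCL} replaced the cutoff in noncommutative QED by superpartners of common mass $M$. Neglecting scalar mixing, and the electron mass inside the integrals, they obtained a spin energy $\frac14m\alpha^2L(\theta M^2)$. A numerical fit, $L(x)\approx3x^{0.78}$, then led them to $\theta M^2\lesssim10^{-26}$. As far as we know, theirs is still the only calculation of this operator in a softly-broken theory.

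Later work has concentrated on the photon, which acquires a polarization-dependent squared mass proportional to the supertrace of the squared adjoint masses~\cite{AGVM,JKR}. This excludes a generic noncommutative photon if the field theory holds at all momenta. With an ultraviolet cutoff, the mass turns into a birefringence that depends quadratically on the cutoff~\cite{AJKR}. The spin operator is of interest because it depends far more weakly on the ultraviolet theory, and survives when the supertrace vanishes.

Our purpose is to determine this operator for a general spectrum. In Sec.~\ref{sec:spin} we obtain the complete two-loop result, Eq.~(\ref{main}), and show that unequal masses alone can never make it cancel. In Sec.~\ref{sec:small} we derive its expansion at small $\theta$, Eqs.~(\ref{Sexp}) and (\ref{lead}). In Sec.~\ref{sec:ext} we add an adjoint chiral multiplet and find that the logarithms disappear at the ${\cal N}=2$ value of its coupling. We then discuss experimental bounds and conclude.

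\section{The Spin Splitting}\label{sec:spin}

The theory contains a U($N$) gauge field, a Majorana gaugino $\lambda$ of mass $M\ge0$, a fundamental Dirac fermion $\psi$ of mass $m>0$, and its scalar partners $\phi_{L,R}$. All products are Moyal products. We normalize the coupling $e$ by ${\rm tr}\,T^aT^b=\delta^{ab}$ and write $\alpha=e^2/4\pi$. This is the fine-structure constant for $N=1$, and $\alpha_s/2$ for color.

The scalar soft terms are
\begin{equation}
V_{\rm soft}=m_L^2|\phi_L|^2+m_R^2|\phi_R|^2+(mA\,\phi_R^\dagger\phi_L+{\rm h.c.})
=\sum_{i=1,2}y_i|\phi_i|^2 ,
\end{equation}
where $A$ is complex, $\phi_i=u_i\phi_L-v_i\phi_R$, and we assume $y_i\ge0$. The mixing enters through $z_i=2u_iv_i^*$ and $d_i=|u_i|^2-|v_i|^2$, which satisfy
\begin{equation}
z_1=-z_2=-\frac{2mA}{y_1-y_2},\qquad
d_1=-d_2=\frac{m_L^2-m_R^2}{y_1-y_2},\qquad |z_i|^2+d_i^2=1 .
\label{mix}
\end{equation}

To avoid the loss of unitarity found in Ref.~\cite{GM} we take $\theta^{0i}=0$. We choose axes so that only $\theta^{12}=-\theta^{21}\equiv\theta>0$ is nonzero. For a fermion at rest, $p=(m,\vec0\,)$, the quantity we seek is $H$ in
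\begin{equation}
{\cal L}_{\rm eff}=H\,\bar\psi\sigma^{12}\psi .
\end{equation}
The two spin states are split by $2H$. This difference of pole positions is gauge independent, and we use Wess--Zumino and Feynman gauge.

A rotation by $\pi$ about the 1 axis reverses both $\theta$ and the spin, so $H$ is odd in $\theta$. The one-loop self-energy carries no Moyal phase, nor do self-energy insertions in its charged line. Tadpoles attached to the external line do not involve the spin. An insertion in an adjoint propagator either has no phase or contains two commutators, and so is even in $\theta$. The remaining two-loop diagrams have four cubic vertices and five propagators, and fall into two classes.

In class I the charged line emits adjoint particles of momenta $k$ and $l$, and reabsorbs them in the same order. Its successive momenta are
\begin{equation}
p_1=p-k,\qquad p_2=p-k-l,\qquad p_3=p-l .
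\end{equation}
In class II it emits $k$ and $l-k$, which fuse into a particle of momentum $l$ that is then absorbed. We label a diagram by its adjoint particles in the order just given, writing $\gamma$ for the gauge boson. Class I consists of $\gamma\gamma$, $\lambda\gamma$, $\gamma\lambda$ and $\lambda\lambda$. Class II consists of $\gamma\gamma\gamma$, $\lambda\lambda\gamma$, $\gamma\lambda\lambda$ and $\lambda\gamma\lambda$. These are the eight diagrams of Ref.~\cite{CCL}.

The nonplanar part of each has the form
\begin{equation}
{\cal M}=e^4\int\frac{d^4k}{(2\pi)^4}\frac{d^4l}{(2\pi)^4}\,
e^{i\theta w}\,\frac{{\cal R}}{{\cal D}},\qquad w=k^1l^2-k^2l^1 ,
\label{amp}
\end{equation}
where ${\cal D}$ is the product of the five denominators. The numerator ${\cal R}$ is cubic in momenta and masses.

Four Dirac matrices distinguish the spin states at rest: $\gamma^1\gamma^2$, $\gamma^0\gamma^1\gamma^2$, $\gamma^3\gamma_5$ and $\gamma^0\gamma^3\gamma_5$. The coefficients of the last two are odd under $(k^3,l^3)\to-(k^3,l^3)$ and integrate to zero. The first two occur only in
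\begin{equation}
B=\tfrac12[\slashed k,\slashed l],\qquad C=\tfrac12\{B,\slashed p\},
\end{equation}
and $C=mB$ on shell. Using $\simeq$ for equality of contributions to $H$, we therefore have ${\cal R}\simeq nB\simeq-in\,w\,\sigma^{12}$, where $n$ is a constant linear in the masses. No expansion in $p$ or $m$ has been made.

The constants are computed in the Appendix. With $\mu_i=m+M\re z_i$, they are
\begin{align}
n_{\gamma\gamma}=n_{\gamma\gamma\gamma}&=12m,\nonumber\\
n_{\lambda\gamma}=n_{\gamma\lambda}=n_{\lambda\lambda\gamma}
=n_{\gamma\lambda\lambda}=n_{\lambda\gamma\lambda}&=-2\mu_i,\label{n}\\
n_{\lambda\lambda}&=-2\mu_i\delta_{ij}+2m\,d_id_j .\nonumber
\end{align}
Here $i$ and $j$ label the scalars in the diagram. Since $\sum\mu_i=2m$ and $\sum d_i=0$, the constants sum to zero in each class. Thus $H$ vanishes for unbroken supersymmetry, as it should.

We now give Schwinger parameters $t_1,t_2,t_4,t_5$ to the lines $k,p_1,l,p_3$, and $t_3$ to the remaining, middle line. (Parametric representations of Moyal graphs are developed in Ref.~\cite{CR}.) Let
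\begin{equation}
a=t_1+t_2,\quad b=t_4+t_5,\quad c=t_3,\quad U=ab+bc+ca,\quad \tau=\theta/2 .
\end{equation}
The Wick rotation gives no net sign, and the Gaussian integrals factorize. The $(1,2)$ plane contains no external momentum and gives $[16\pi^2(U+\tau^2)]^{-1}$. The factor $-iw$ acts on this as $-\partial/\partial\theta$.

The $(0,3)$ plane, together with the mass $m^2$ of the charged lines, gives $e^{-F}/(16\pi^2U)$, where $F=m^2(t_{\rm ch}-t_{\rm eff})$. Here $t_{\rm ch}$ is the sum of the parameters along the charged line. The quantity $t_{\rm eff}$ is the resistance between the external vertices when line $j$ has resistance $t_j$. The charged line is one path between those vertices, so
\begin{equation}
0\le F\le m^2(a+b+c).
\label{F}
\end{equation}
The function $F$ depends only on the class, and we call it $F_{\rm I}$ or $F_{\rm II}$.

A diagram whose lines have soft squared masses $\Delta_j$ therefore contributes
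\begin{equation}
\frac{\alpha^2}{96}\,n\,\big\langle e^{-F-\sum_jt_j\Delta_j}\big\rangle,\qquad
\langle f\rangle\equiv\frac6{\pi^2}\int_0^\infty d^5t\,\frac{\tau\,f}{U(U+\tau^2)^2},
\label{avg}
\end{equation}
to $H$. The weight is positive, and Eq.~(\ref{mom}) below shows that $\langle1\rangle=1$. Every such integral thus converges absolutely.

Because the constants sum to zero, we may subtract $\langle e^{-F}\rangle$ from each average. Put $g=e^{-t_1M^2-t_2y}$ and $g'=e^{-t_4M^2-t_5y}$, with a subscript $i$ when $y=y_i$, and define
\begin{align}
S(y)&=\big\langle e^{-F_{\rm I}}(3-2g\,e^{-cy}-gg')
+e^{-F_{\rm II}}(3-2g\,e^{-cM^2}-gg')\big\rangle,\label{S}\\
W&=\big\langle e^{-F_{\rm I}}(g_1-g_2)(g'_1-g'_2)\big\rangle .
\end{align}
We have used the symmetry $(t_1,t_2)\leftrightarrow(t_4,t_5)$. The diagrams sum to $(\alpha^2/48)[\sum_i\mu_iS(y_i)+md_1^2W]$. By Eq.~(\ref{mix}), the complete two-loop result is
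\begin{equation}
H=\frac{m\alpha^2}{48}\left[S(y_1)+S(y_2)
-2M\re A\,\frac{S(y_1)-S(y_2)}{y_1-y_2}
+\frac{(m_L^2-m_R^2)^2}{(y_1-y_2)^2}\,W\right].
\label{main}
\end{equation}

The two factors in $W$ have the same sign, so $W\ge0$. The function $S$ is a positive superposition of terms $1-e^{-\beta_1M^2-\beta_2y}$ with $\beta_{1,2}\ge0$. It is therefore nonnegative, increasing in $M$ and $y$, and concave in $y$. Concavity gives
\begin{equation}
0\le y_i\,\frac{S(y_1)-S(y_2)}{y_1-y_2}\le S(y_i),\qquad i=1,2 .
\end{equation}
Adding these inequalities and using $y_1+y_2=m_L^2+m_R^2$, we obtain, for every $\theta$,
\begin{equation}
H\ge\frac{m\alpha^2}{48}(1-\rho)\,[S(y_1)+S(y_2)],\qquad
\rho=\max\left\{0,\frac{2M\re A}{m_L^2+m_R^2}\right\}.
\label{pos}
\end{equation}
Once supersymmetry is broken, $H$ can vanish only if $2M\re A\ge m_L^2+m_R^2$. In our conventions the $A$ term generated by gaugino loops is negative~\cite{Martin}, so it cannot produce such a cancellation.

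\section{Small Noncommutativity}\label{sec:small}

From now on we set $F=0$. By Eq.~(\ref{F}), this changes $S$ by at most $6\langle1-e^{-m^2(a+b+c)}\rangle$. Equations~(\ref{Ga}) and (\ref{Gc}) will show that this is $O(\theta m^2\ln^2\theta m^2)$, which is negligible for heavy superpartners.

At fixed $a$ the ratio $t_1/a$ is uniformly distributed. Hence $g=e^{-ax}$ and $g'=e^{-bx'}$, where $x$ and $x'$ are independent and uniform between $M^2$ and $y$. We denote the average over them by an overline. The identity
\begin{equation}
1-f_1f_2=(1-f_1)+(1-f_2)-(1-f_1)(1-f_2)
\end{equation}
then reduces $S$ to terms that involve one of $a,b,c$, and cross terms that involve two.

For the first kind we need the moments of $a$ and $c$. Substituting $a=re^\eta$, $b=re^{-\eta}$ and $c=(U-r^2)/(2r\cosh\eta)$ gives
\begin{equation}
d^5t\to ab\,da\,db\,dc=\frac{r^2\,dr\,d\eta\,dU}{\cosh\eta},\qquad 0<r<\sqrt U .
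\end{equation}
The $r$ and $\eta$ integrals are beta functions. Their product is $\pi U^{(3+s)/2}/[(3+s)\cos(\pi s/2)]$ for $a^s$, and $(1-s)/(1+s)$ times this for $c^s$. The last integral is
\begin{equation}
\int_0^\infty\frac{\tau\,U^{(1+s)/2}\,dU}{(U+\tau^2)^2}
=\frac{\pi(1+s)\,\tau^s}{2\cos(\pi s/2)} .
\end{equation}
For $|\re s|<1$ we thus have
\begin{equation}
\langle a^s\rangle=\frac{3(1+s)}{3+s}\frac{\tau^s}{\cos^2(\pi s/2)},\qquad
\langle c^s\rangle=\frac{3(1-s)}{3+s}\frac{\tau^s}{\cos^2(\pi s/2)} .
\label{mom}
\end{equation}

Now write $1-e^{-ax}=-(2\pi i)^{-1}\int ds\,\Gamma(-s)(ax)^s$ along $\re s=1/2$, and take the average. The integrand decays exponentially in ${\rm Im}\,s$, so the contour may be moved to the right. The pole at $s=1$ is triple for $a$ and double for $c$, and the next pole is a simple one at $s=2$. In terms of
\begin{equation}
\ell_x=\ln\frac2{\theta x}+1-\gamma_E ,
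\end{equation}
the residues give
\begin{align}
\langle1-e^{-ax}\rangle&=\frac{3\theta x}{2\pi^2}
\left(\ell_x^2-\frac{\ell_x}2+\frac78+\frac{\pi^2}3\right)+O(\theta^2x^2),\label{Ga}\\
\langle1-e^{-cx}\rangle&=\frac{3\theta x}{2\pi^2}\left(\ell_x+\frac14\right)+O(\theta^2x^2).
\label{Gc}
\end{align}

A cross term divided by $\theta$ increases as $\theta\to0$. By monotone convergence, its limit is found by dropping $\tau^2$ in Eq.~(\ref{avg}). We use
\begin{equation}
\int_0^\infty\frac{ab\,db}{U^3}=\frac1{2c(a+c)^2},\qquad
\int_0^\infty\frac{ab\,dc}{U^3}=\frac1{2ab(a+b)},
\end{equation}
and write $(a+c)^{-2}$ and $(a+b)^{-1}$ as Laplace integrals. The limits are finite:
\begin{align}
\langle(1-e^{-ax})(1-e^{-cx'})\rangle&=\frac{3\theta}{2\pi^2}\,j(x,x')+o(\theta),\nonumber\\
\langle(1-e^{-ax})(1-e^{-bx'})\rangle&=\frac{3\theta}{2\pi^2}\,J(x,x')+o(\theta),
\label{cross}
\end{align}
where
\begin{align}
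j(x,x')&=x\int_0^\infty dt\,\frac{\ln(1+x'/t)}{t+x}
=x\left[\frac{\pi^2}6-{\rm Li}_2\Big(1-\frac{x'}x\Big)\right],\nonumber\\
J(x,x')&=\int_0^\infty dt\,\ln(1+x/t)\ln(1+x'/t)=j(x,x')+j(x',x).
\end{align}
The last equality holds because $j=x\,\partial J/\partial x$ and $J$ is homogeneous of degree one.

Collecting terms, we find
\begin{equation}
S(y)=\frac{3\theta}{\pi^2}\Big[\overline{f(x,y)}+\overline{f(x,M^2)}+2\,\overline{f(x,x')}
+y\big(\ell_y+\tfrac14\big)+M^2\big(\ell_{M^2}+\tfrac14\big)\Big]+o(\theta),
\label{Sexp}
\end{equation}
with
\begin{equation}
f(x,x')=x\left[\ell_x^2-\frac{\ell_x}2+\frac78+\frac{\pi^2}6
+{\rm Li}_2\Big(1-\frac{x'}x\Big)\right].
\end{equation}
The same estimates hold locally uniformly for $\re y>0$, so Eq.~(\ref{Sexp}) may be differentiated when $y_1=y_2$. The function $W$ contains only cross terms:
\begin{equation}
W=\frac{3\theta}{2\pi^2}\sum_{i,j}(-1)^{i+j}\,\overline{J(x_i,x_j')}+o(\theta),
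\end{equation}
where $x_i$ and $x_i'$ range between $M^2$ and $y_i$. This fixes all terms of order $\theta\ln^2\theta$, $\theta\ln\theta$ and $\theta$ in $H$. The leading one is
\begin{equation}
H=\frac{m\alpha^2}{8\pi^2}\,\theta\,\ell^2
\left(m_L^2+m_R^2+2M^2-2M\re A\right)+O(\theta\ell),
\label{lead}
\end{equation}
where $\ell$ is evaluated at the largest soft mass. It changes sign at large positive $\re A$, so some condition on $A$, as in Eq.~(\ref{pos}), is necessary.

The double logarithm comes from the region $\tau^2/a\ll b+c\ll a\ll1/x$ and its mirror image. There the integrand is uniform in $\ln a$ and $\ln(b+c)$. Half of this region has $b+c>\tau$, so half of Eq.~(\ref{lead}) is generated at loop momenta below $\theta^{-1/2}$.

As a check, take $y_1=y_2=M^2$. Since $U$ is symmetric, we may relabel $a,b,c$ so that each exponential in Eq.~(\ref{S}) becomes $e^{-(a+b)M^2}$. The weights $ab$, $bc$ and $ca$ then add up to $U$. Integrating at fixed $a+b=\theta\sinh\zeta$ gives $S=6L(\theta M^2)$, or $H=\frac14m\alpha^2L$, with
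\begin{equation}
L(x)=\frac4{\pi^2}\int_0^\infty\frac{\zeta\,d\zeta}{\sinh\zeta}\big(1-e^{-x\sinh\zeta}\big).
\label{Lint}
\end{equation}
This is the function found by CCL, whose integration variable is $x\sinh\zeta$. Equation~(\ref{Sexp}) reduces to
\begin{equation}
L(x)=\frac{2x}{\pi^2}\left[\Big(\ln\frac2x+1-\gamma_E\Big)^2+1+\frac{\pi^2}6\right]+o(x).
\label{L}
\end{equation}
The Mellin transform of Eq.~(\ref{Lint}) gives the same expansion independently, since $\int_0^\infty\zeta\,(\sinh\zeta)^{-\epsilon}d\zeta=2^\epsilon\epsilon^{-2}+O(\epsilon)$. The fit $3x^{0.78}$ agrees with Eq.~(\ref{L}) near $x=10^{-3}$, but is too large by a factor of about 2000 at $x=10^{-26}$.

\section{Extended Supersymmetry}\label{sec:ext}

Cancelling the one-loop photon mass requires adjoint scalars~\cite{AGVM}. Adjoint multiplets with only gauge interactions enter through self-energy insertions, and leave Eq.~(\ref{main}) unchanged. Suppose instead that an adjoint chiral superfield $\Phi$ couples to the matter superfields through the superpotential $\tilde\Psi(m+\sqrt2\,he\,\Phi)\Psi$. The value $h=1$ gives ${\cal N}=2$ supersymmetry.

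The multiplet $\Phi$ contains a scalar $X$, a pseudoscalar $Y$ and a Majorana fermion $\chi$, to which we give masses $m_X$, $m_Y$ and $M_\chi$. In this section we take $A=0$ and $m_L^2=m_R^2=y$. Reversing the signs of $\Phi$, $\Psi$ and $m$ preserves the action and reverses $\bar\psi\sigma^{12}\psi$. Every constant $n$ is therefore a multiple of $m$. The new constants are listed in the Appendix; those of diagrams containing $Y$ vanish.

Let $\tilde g=e^{-t_1M_\chi^2-t_2y}$ and $\xi=e^{-t_1m_X^2}$, with primes denoting $(t_1,t_2)\to(t_4,t_5)$. For the middle line let $g_c=e^{-cM^2}$, $\tilde g_c=e^{-cM_\chi^2}$ and $\xi_c=e^{-cm_X^2}$. Finally, let $\{f_1,f_2,f_3\}$ be the sum of $f_1f_{2c}f_3'$ over the six permutations of the entries. Then Eq.~(\ref{avg}) gives
\begin{equation}
H=\frac{m\alpha^2}{24}\,\langle Q_{\rm I}+Q_{\rm II}\rangle ,
\end{equation}
where
\begin{align}
Q_{\rm I}={}&3-h^2(\xi+\xi')-h^4\xi\xi'-(g-h^2\tilde g)(g'-h^2\tilde g')\nonumber\\
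&-e^{-cy}\big[(g+h^2\tilde g)(1-h^2\xi')+(g'+h^2\tilde g')(1-h^2\xi)\big],\\
Q_{\rm II}={}&3-\tfrac12\{g,g,1\}-\tfrac12h^2\{\tilde g,\tilde g,1\}
-\tfrac12h^2\{\xi,\xi,1\}+h^2\{g,\tilde g,\xi\}.
\end{align}
Both vanish for every $h$ in the supersymmetric limit, which checks the new constants.

We expand these polynomials in $\hat g=1-g$, $\hat\xi=1-\xi$, and the other such differences. The linear terms of $Q_{\rm I}+Q_{\rm II}$ are
\begin{equation}
2(1-h^2)\big[2\hat g+2\hat g'+\hat g_c+(1+h^2)(1-e^{-cy})\big].
\end{equation}
Every other term involves at least two of $a,b,c$. It is bounded by a cross term of Eq.~(\ref{cross}), so its average divided by $\theta$ has a finite limit. Both the double and the single logarithms thus carry the factor $1-h^2$, and neither depends on the masses of $\Phi$. In particular,
\begin{equation}
H=(1-h^2)\,\frac{m\alpha^2}{4\pi^2}\,\theta\,\ell^2\,(y+M^2)+O(\theta\ell).
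\end{equation}
For ${\cal N}=2$ supersymmetry, $H/\theta$ tends to a convergent integral, and the soft masses act as a true cutoff.

The finite remainder is in general nonzero. For $h=1$ and $M_\chi=M$,
\begin{align}
Q_{\rm I}&=2\hat\xi'(1-ge^{-cy})+2\hat\xi(1-g'e^{-cy})-\hat\xi\hat\xi',\\
Q_{\rm II}&=2\hat\xi'(1-gg_c)+2\hat\xi(1-g_cg')+2\hat\xi_c(1-g'g)
-\hat\xi'\hat\xi-\hat\xi\hat\xi_c-\hat\xi_c\hat\xi' .
\end{align}
These vanish if $X$ is massless. If $0<m_X^2\le2M^2$, the inequality $2(1-e^{-t})\ge1-e^{-2t}$ gives $2\hat g\ge\hat\xi$, and likewise for the primed and middle lines. Hence $Q_{\rm I}\ge\hat\xi\hat\xi'$ and $Q_{\rm II}\ge0$. Using $\int_0^1\!\int_0^1J\,dx\,dx'=(\pi^2+3)/9$, we obtain
\begin{equation}
\lim_{\theta\to0}\frac H\theta\ge\frac{\pi^2+3}{144\pi^2}\,m\alpha^2m_X^2 .
\label{n2}
\end{equation}
This covers the spectrum $m_X^2=m_Y^2=2M^2$, for which the adjoint supertrace, and with it the one-loop photon mass, vanishes.

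\section{Bounds}

Motivated by Eq.~(\ref{lead}), we define $4\bar M^2=|m_L^2+m_R^2+2M^2-2M\re A|$ and use $|H|=\frac14m\alpha^2L(\theta\bar M^2)$. This is the full result for a common mass. For other spectra the relative error is of order $1/\ell$, unless the terms in $\bar M^2$ nearly cancel.

For the electron, $\frac14m\alpha^2=6.8$~eV. The limit $|H|<10^{-19}$~eV used by CCL then implies $\theta M^2<3\times10^{-23}$, rather than $10^{-26}$. The spin pendulum of Ref.~\cite{Heckel} has since given $1\sigma$ limits of $1.5\times10^{-22}$~eV on each equatorial component of the spin energy, and $4.4\times10^{-21}$~eV on the polar component. From Eq.~(\ref{L}) we find
\begin{equation}
\theta\bar M^2\lesssim4\times10^{-26}\ \ \text{(equatorial axis)},\qquad
\theta\bar M^2\lesssim1\times10^{-24}\ \ \text{(any axis)}.
\label{ebound}
\end{equation}
For comparison, Ref.~\cite{Heckel} analyzed the same data with a hard cutoff $\Lambda$, with a result equivalent to $\theta\Lambda^2\lesssim10^{-21}$. In the ${\cal N}=2$ theories of Eq.~(\ref{n2}), the equatorial limit is $\theta m_X^2\lesssim9\times10^{-22}$.

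If the cutoff is near the Planck scale and the adjoint supertrace is of order $M^2$, birefringence~\cite{AJKR} is more restrictive than Eq.~(\ref{ebound}). That constraint weakens as a power when the cutoff is lowered, whereas the spin splitting is only logarithmically sensitive to high momenta.

We can also estimate the effect for U(3) color with flavor-universal soft terms. The proton tensor charges at 2~GeV are $(g_T^u,g_T^d,g_T^s)=(0.784,-0.204,-0.0027)$~\cite{Gupta}. With quark masses $(2.2,4.7,93)$~MeV, and the $u$ and $d$ charges interchanged, we have $\sum_qm_qg_T^q\approx3$~MeV for the neutron. Running to $\bar M=2$~TeV, where $\alpha_s\approx0.08$, multiplies this by about $(0.08/0.30)^{16/23}\approx0.4$. Thus
\begin{equation}
|H_n|\approx\frac{\alpha_s^2}{16}\,(1.2~{\rm MeV})\,L(\theta\bar M^2).
\end{equation}
The $^3$He--$^{129}$Xe comagnetometer limits the equatorial component to $8.4\times10^{-34}$~GeV at 68\% confidence~\cite{Allm}. For an equatorial axis this gives
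\begin{equation}
\theta\bar M^2\lesssim2\times10^{-30},\qquad
\theta^{-1/2}\gtrsim10^{18}~{\rm GeV}\quad(\bar M=2~{\rm TeV}).
\label{qbound}
\end{equation}

Here $|H_n|/\theta\approx2\times10^3$~GeV$^3$, four orders of magnitude above the tree-level estimate of $0.1$~GeV$^3$~\cite{MPR}. An earlier loop estimate for SU(3), $\theta\Lambda^2\lesssim10^{-29}$~\cite{CCLQCD}, used a cutoff and an operator that vanishes for on-shell quarks. Equation~(\ref{qbound}) rests on a finite on-shell amplitude.

It is nevertheless an order-of-magnitude estimate. It assumes that the whole U(3) multiplet, including its trace part, is present at the scale $\bar M$. Moreover, $\alpha_s\ell$ is not small, and we have not resummed the logarithms. As an indication of the uncertainty, halving $\alpha_s$, the quark masses and the double logarithm together would relax the limit to $\theta\bar M^2\lesssim3\times10^{-29}$.

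\section{Conclusions}

We have obtained the two-loop spin splitting of softly-broken supersymmetric noncommutative QED, and of its U($N$) generalization, for arbitrary masses and scalar mixing. Every diagram is an average with the same positive weight. It follows that only a sufficiently large positive $A$ term can cancel the effect.

In the ${\cal N}=1$ theory the soft masses do not fully cut off the loop integrals, which leave a double logarithm of $\theta M^2$. This is the nonanalytic behavior noticed in Ref.~\cite{CCL}. In the ${\cal N}=2$ theory the logarithms cancel, but a term linear in $\theta$ can remain even when the one-loop photon mass is absent. The resulting limits are given in Eqs.~(\ref{ebound}) and (\ref{qbound}). They are fixed-order results, and sharpening the hadronic one will require a resummation.

\appendix
\section{Feynman Rules and Numerators}

We use the metric $(+,-,-,-)$ and $D_\mu=\partial_\mu-ieA_\mu^aT^a$. The gauge vertices of fermions and scalars are $ie\gamma^\mu T^a$ and $ie(q+q')^\mu T^a$, with $(T^b)_{ca}=if^{cba}$ for an adjoint line running from $a$ to $c$. The three-boson vertex of class II is
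\begin{equation}
ef^{abc}\big[g^{\mu\nu}(2k-l)^\rho+g^{\nu\rho}(2l-k)^\mu-g^{\rho\mu}(k+l)^\nu\big].
\end{equation}
The gaugino coupling is
\begin{equation}
{\cal L}=-\sqrt2e\sum_i\big(\phi_i^\dagger\bar\lambda\Gamma_i\psi
+\bar\psi\bar\Gamma_i\lambda\phi_i\big),
\end{equation}
with $\Gamma_i=u_iP_L+v_iP_R$ and $\bar\Gamma_i=u_i^*P_R+v_i^*P_L$. Majorana lines are treated by the fermion-flow rules of Ref.~\cite{Denner}.

Moyal phases combine with color factors~\cite{Filk}: emission of momentum $k$ is accompanied by $T^ae^{ik\cdot\hat x}$. For ordinary U($N$) one has $T^bT^aT^bT^a=1$. Including the plane waves, the factors for the two classes become
\begin{equation}
T^bT^aT^bT^a\to e^{i\theta w},\qquad
if^{abc}T^cT^bT^a=[T^a,T^b]T^bT^a\to N^2-e^{i\theta w}.
\end{equation}
The planar term $N^2$ does not contribute to $H$.

Let $\Pi_j=\slashed p_j+m$. To reduce a product of slashed vectors we antisymmetrize it and keep the terms $B$ and $C$. Terms containing $\gamma_5$ are dropped. Thus $2\bar\Gamma_i(\cdots)\Gamma_i$ gives a factor 1 if it encloses an odd number of Dirac matrices, and $\re z_i$ if it encloses an even number. A mirror diagram is obtained by reversing the matrices and exchanging $k$ and $l$. Each operation changes the signs of $B$ and $C$, so mirror diagrams have equal $n$.

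In the normalization of Eq.~(\ref{amp}), the class I numerators are
\begin{align}
{\cal R}_{\gamma\gamma}&=\gamma^\nu\Pi_3\gamma^\mu\Pi_2\gamma_\nu\Pi_1\gamma_\mu
\simeq4m(\slashed p_1\slashed p_2+\slashed p_1\slashed p_3+\slashed p_2\slashed p_3)\simeq12mB,\\
{\cal R}_{\lambda\gamma}&=-2(\slashed p_1+\slashed p_2)\Pi_3\bar\Gamma_i(\slashed k+M)\Gamma_i
\simeq-C-mB-2M\re z_i\,B,\\
{\cal R}_{\lambda\lambda}&=4\bar\Gamma_j(\slashed l+M)\bar\Gamma_i(m-\slashed p_2)
\Gamma_j(\slashed k+M)\Gamma_i\nonumber\\
&\simeq-z_iz_j^*\,C-(1-d_id_j)\,mB-M\re(z_i+z_j)\,B .
\end{align}
Those of class II are
\begin{align}
{\cal R}_{\gamma\gamma\gamma}={}&-(2\slashed k-\slashed l)\Pi_3(4m-2\slashed p_1)
-(4m-2\slashed p_3)\Pi_1(2\slashed l-\slashed k)\nonumber\\
&+\gamma^\mu\Pi_3(\slashed k+\slashed l)\Pi_1\gamma_\mu
\simeq2(6mB-2C)+4C,\\
{\cal R}_{\lambda\lambda\gamma}={}&2\gamma_\mu\Pi_3\bar\Gamma_i(\slashed k-\slashed l+M)
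\gamma^\mu(\slashed k+M)\Gamma_i\simeq-2mB-2M\re z_i\,B,\\
{\cal R}_{\lambda\gamma\lambda}={}&-2\bar\Gamma_i(\slashed l+M)(\slashed p_1+\slashed p_3)
(\slashed k+M)\Gamma_i\simeq-2C-2M\re z_i\,B .
\end{align}
Setting $C=mB$ and using Eq.~(\ref{mix}) gives Eq.~(\ref{n}).

Apart from gauge-boson vertices, the additional cubic couplings of Sec.~\ref{sec:ext} are
\begin{align}
{\cal L}={}&-he\,\bar\psi(X-i\gamma_5Y)\psi
-2mhe\,(\phi_L^\dagger X\phi_L+\phi_R^\dagger X\phi_R)\nonumber\\
&-\sqrt2he\,(\phi_L^\dagger\bar\chi P_R\psi+\phi_R^\dagger\bar\chi P_L\psi+{\rm h.c.})
+ief^{abc}\,\bar\lambda^a(\gamma_5X^c+iY^c)\chi^b .
\end{align}
As explained there, $M$ and $M_\chi$ may be omitted from the numerators. Summing over $\phi_L$ and $\phi_R$, we find for class I
\begin{align}
{\cal R}_{X\gamma}&=-h^2\gamma^\nu\Pi_3\Pi_2\gamma_\nu\Pi_1\simeq-4h^2mB,\nonumber\\
{\cal R}_{XX}&=h^4\,\Pi_3\Pi_2\Pi_1\simeq-h^4(C+3mB),\nonumber\\
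{\cal R}_{\lambda X}&=4h^2m\,\Pi_3\slashed k\simeq4h^2mB,\nonumber\\
{\cal R}_{\lambda\chi}&=4h^2\,\slashed l\slashed p_2\slashed k\simeq4h^2C,
\end{align}
and for class II
\begin{align}
{\cal R}_{XX\gamma}&=h^2(2\slashed k-\slashed l)\Pi_3\Pi_1\simeq-h^2(C+3mB),\nonumber\\
{\cal R}_{X\gamma X}&=-h^2\,\Pi_3(\slashed k+\slashed l)\Pi_1\simeq-2h^2(C+mB),\nonumber\\
{\cal R}_{\lambda\chi X}={\cal R}_{\chi\lambda X}
&=2h^2\,\Pi_3(\slashed k-\slashed l)\slashed k\simeq2h^2(C+mB),\nonumber\\
{\cal R}_{\lambda X\chi}&=-4h^2m\,\slashed l\slashed k\simeq4h^2mB .
\end{align}
The diagrams $\chi\gamma$, $\chi X$, $\chi\chi\gamma$ and $\chi\gamma\chi$ have $h^2$ times the constants of their gaugino counterparts. The diagram $\chi\chi$ has $h^4$ times the constant of $\lambda\lambda$.

The pseudoscalar has no cubic coupling to $\phi_{L,R}$. In the other diagrams, replacing $X$ by $Y$ reverses the sign of $m$ in some propagators, up to an overall sign. These are $\Pi_1$ and $\Pi_2$ for $Y\gamma$ and $YX$; $\Pi_1$ and $\Pi_3$ for $YY$ and $Y\gamma Y$; $\Pi_1$ for $YY\gamma$; and $\Pi_3$ for $\lambda\chi Y$ and $\chi\lambda Y$. In each case the reduced numerator is zero or a multiple of $C-mB$, which vanishes on shell.

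\begin{thebibliography}{99}

\bibitem{SW} N.~Seiberg and E.~Witten, JHEP {\bf 9909}, 032 (1999).

\bibitem{CHKLT} S.~M.~Carroll {\em et al.}, Phys.\ Rev.\ Lett.\ {\bf 87}, 141601 (2001).

\bibitem{MPR} I.~Mocioiu, M.~Pospelov and R.~Roiban, Phys.\ Lett.\ B {\bf 489}, 390 (2000); hep-ph/0110011.

\bibitem{ABDG} A.~Anisimov, T.~Banks, M.~Dine and M.~Graesser, Phys.\ Rev.\ D {\bf 65}, 085032 (2002).

\bibitem{CCL} C.~E.~Carlson, C.~D.~Carone and R.~F.~Lebed, Phys.\ Lett.\ B {\bf 549}, 337 (2002) [hep-ph/0209077].

\bibitem{AGVM} L.~\'Alvarez-Gaum\'e and M.~A.~V\'azquez-Mozo, Nucl.\ Phys.\ B {\bf 668}, 293 (2003); hep-th/0311244.

\bibitem{JKR} J.~Jaeckel, V.~V.~Khoze and A.~Ringwald, JHEP {\bf 0602}, 028 (2006) [hep-ph/0508075].

\bibitem{AJKR} S.~A.~Abel, J.~Jaeckel, V.~V.~Khoze and A.~Ringwald, JHEP {\bf 0609}, 074 (2006) [hep-ph/0607188].

\bibitem{GM} J.~Gomis and T.~Mehen, Nucl.\ Phys.\ B {\bf 591}, 265 (2000).

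\bibitem{CR} I.~Chepelev and R.~Roiban, JHEP {\bf 0005}, 037 (2000).

\bibitem{Martin} S.~P.~Martin, hep-ph/9709356.

\bibitem{Heckel} B.~R.~Heckel {\em et al.}, Phys.\ Rev.\ D {\bf 78}, 092006 (2008).

\bibitem{Gupta} R.~Gupta {\em et al.}, Phys.\ Rev.\ D {\bf 98}, 091501 (2018).

\bibitem{Allm} F.~Allmendinger {\em et al.}, Phys.\ Rev.\ Lett.\ {\bf 112}, 110801 (2014).

\bibitem{CCLQCD} C.~E.~Carlson, C.~D.~Carone and R.~F.~Lebed, Phys.\ Lett.\ B {\bf 518}, 201 (2001).

\bibitem{Denner} A.~Denner, H.~Eck, O.~Hahn and J.~K\"ublbeck, Nucl.\ Phys.\ B {\bf 387}, 467 (1992).

\bibitem{Filk} T.~Filk, Phys.\ Lett.\ B {\bf 376}, 53 (1996); S.~Minwalla, M.~Van Raamsdonk and N.~Seiberg, JHEP {\bf 0002}, 020 (2000).

\end{thebibliography}

\end{document}
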